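\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tW}{\widetilde W}
\newcommand{\Xg}{\mathcal X_g}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\title[Relaxation of the kinetic Kuramoto equation]
{Wasserstein relaxation of the kinetic Kuramoto equation from generic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kuramoto model, phase-locking, Wasserstein distance, critical coupling}

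\begin{document}

\begin{abstract}
We study the kinetic Kuramoto equation with coupling strength $K$ and a
frequency density $g$ whose support has diameter $D$. The initial phases may
fill the whole circle. An initial density with order parameter $R_0$ relaxes
to the stable phase-locked state if $K\ge 6DR_0^{-3/2}$, and the exponent $3/2$
is optimal. For bounded data the convergence is exponential in the Wasserstein
$p$-distance. Above a threshold depending only on $g$, relaxation holds for an
open dense set of data, and almost surely after a random perturbation of any
datum. If $g$ is even and unimodal, all remaining square-integrable solutions
tend to incoherence. For $N$ oscillators, $K\ge CD$ gives phase-locking outside
a set whose measure vanishes as $N\to\infty$. The condition $K>D$ is not
sufficient in either model, which disproves the strong form of a conjecture
stated by Ha and Ryoo.
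\end{abstract}

\maketitle

\section{Introduction}

This paper aims to determine which solutions of the kinetic Kuramoto equation
(KKE) synchronize under strong coupling. The equation reads
\begin{equation}\label{KKE}
\partial_tf+\partial_\theta(\omega[f]f)=0,\qquad
\omega[f]=\Omega-K\int_{\bbt\times\bbr}\sin(\theta-\theta_*)
f(\theta_*,\Omega_*,t)\,d\theta_*d\Omega_*,
\end{equation}
where $f$ is a probability density of phases $\theta\in\bbt=\bbr/2\pi\bbz$ and
natural frequencies $\Omega\in\bbr$. It is the mean-field limit of the Kuramoto
model (KM)
\begin{equation}\label{KM}
\dot\theta_j=\Omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),
\qquad j=1,\dots,N.
\end{equation}
The frequency marginal $g$ does not depend on time. We assume that it has
compact support, of diameter $D>0$. The order parameter is
$R(t)=|\int e^{i\theta}f\,d\theta d\Omega|$, and $R_0=R(0)$.

Carrillo, Choi, Ha, Kang and Kim \cite[Theorem 5.1]{CCHKK} proved that two
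solutions with the same $g$ and the same mean phase approach each other
exponentially in a fibered Wasserstein distance $\tW_p$. Each datum must be
supported in an arc of length $D_\theta<\pi$, with $K>D/\sin D_\theta$. For
data on the whole circle, phase concentration was established in \cite{HKMP},
and Morales and Poyato \cite{MP} proved exponential convergence in $W_2$ for
$C^1$ data when $K\ge CDR_0^{-3}$. The local stability theory is surveyed in
\cite{DF}. For the KM, Ha and Ryoo \cite{HR} obtained phase-locking when
$K>1.6DR_0^{-2}$, and for almost all data when $K>1.6ND$. These thresholds
diverge as $R_0\to0$ or $N\to\infty$. Conjecture 2.1 of \cite{HR}, attributed
there to Ha, asserts that for almost all initial phases and frequencies,
phase-locking occurs for every $K>CD$. In its \emph{weak form} $C$ is a
universal constant, and in its \emph{strong form} $C=1$.

Our results are the following. First, every initial density relaxes to the
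phase-locked state as soon as
\[
K\ge 6DR_0^{-3/2},
\]
and for bounded data $\tW_p$ decays like $e^{-Kt/(2p)}$ (Theorem \ref{T1}). The
exponent $3/2$ cannot be lowered, for any even $g$ (Proposition \ref{Popt}).
Second, for generic data the dependence on $R_0$ disappears. If $K\ge K_0(g)$,
the basin of the phase-locked state is open and dense, and a random
perturbation of any datum belongs to it almost surely (Theorem \ref{T2}). The
ratio $K_0(g)/D$ is bounded by an absolute constant for log-concave $g$. For
even unimodal $g$, every square-integrable solution outside the basin converges
weakly to the incoherent state $g/2\pi$ (Theorem \ref{T3}). Third, for the KM
with arbitrary frequencies and $K\ge CD$, the data which do not phase-lock have
measure $O(N^{-cK/D}+e^{-c\sqrt N})$, and they form a null set if $K>6N^{3/4}D$
(Theorem \ref{T4}). Finally, the strong form of the conjecture is false, and so
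is its kinetic analogue (Theorem \ref{T5}).

We do not decide the weak form in its exact almost-everywhere formulation, nor
whether $K_0(g)/D$ can be bounded independently of $g$. Also, for data in a
half circle, \cite{CCHKK} allows smaller values of $K$ and includes $p=\infty$,
and its bound is proportional to the distance at an earlier time. Our prefactor
depends on the data, and $p=\infty$ cannot be included (Remark \ref{Rp}).

Several ingredients come from earlier work. The idea of waiting until the
phases are nearly collinear and then trapping a majority is from \cite{HR}, as
is the volume argument in Theorem \ref{T4}(ii). The exponent $3/2$ appears for
the Winfree model in \cite{Ry}. We use the M\"obius structure of the
characteristics \cite{MMS} and attraction to the Ott--Antonsen manifold
\cite{OA}, which we prove by the Fourier energy method of \cite{Di,DF}. The
counterexample comes from an Andronov--Leontovich bifurcation \cite{Kuz}. A
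bifurcation of this type was found numerically for bi-Lorentzian frequencies in
\cite{Ma}.

Section 2 fixes the notation. Section 3 treats the condition on $R_0$, and
Section 4 the threshold independent of the data. Section 5 concerns the KM, and
Section 6 contains the counterexample.

\section{Preliminaries}

In this section, we recall the Lagrangian form of the KKE. Unless it is called
a density, $g$ may be any compactly supported probability measure with $D>0$,
so that \eqref{KM} is included. Passing to a rotating frame, we assume that $g$
has mean zero.

Let $\mu_0$ be a probability measure on $\bbt\times\bbr$ with frequency
marginal $g$, and let $\av{\cdot}$ denote integration against $\mu_0$. The
measure valued solution is $\mu_t=(\Theta(t),\Omega)_\#\mu_0$, where
\begin{equation}\label{char}
\dot\Theta=\Omega+K\im(Ze^{-i\Theta}),\qquad Z(t)=\av{e^{i\Theta(t)}},
\end{equation}
and $\Theta(0)=\theta\in[0,2\pi)$. Thus $R=|Z|$. This is a smooth, globally
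Lipschitz ODE in $L^\infty(\mu_0)$, and it conserves $\av\Theta$. For fixed
$t$, $Z(t)$ is weakly continuous in $\mu_0$ \cite{La}. By a
\emph{characteristic} we mean any real solution of the first equation in
\eqref{char}, with $Z(t)$ regarded as given. For a density $g$, we write $\Xg$
for the set of probability densities with frequency marginal $g$, with the
$L^1$ topology.

If $\mu=\mu^\Omega(d\theta)g(d\Omega)$ and $\nu=\nu^\Omega(d\theta)g(d\Omega)$,
we set
\[
\tW_p(\mu,\nu)=\Big(\int W_p^p(\mu^\Omega,\nu^\Omega)\,g(d\Omega)\Big)^{1/p},
\]
where $W_p$ refers to the geodesic distance on $\bbt$. For measures in a common
half circle, this is the metric of \cite{CCHKK}.

\emph{In the lemmas and proofs of Sections 3--5, and in the rest of this
section, we take $K=1$}, by rescaling $t$ and $\Omega$. Let $\sigma^2$ be the
variance of the rescaled frequencies, and put
\begin{equation}\label{eps}
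\eps=D/K,\qquad r=(6\eps)^{2/3},\qquad\text{so that}\quad
|\Omega|\le\eps,\quad 0<\sigma\le\eps/2 .
\end{equation}
With $z=e^{i\Theta}$, $Z_2=\av{z^2}$, $J=\av{i\Omega z}$ and $F=\im(Z\bar z)$,
equation \eqref{char} gives
\begin{gather}
\dot z=i\Omega z+\tfrac12(Z-\bar Zz^2),\qquad
\dot Z=J+\tfrac12(Z-\bar ZZ_2),\label{ric}\\
\frac d{dt}R^2=2\av{F(\Omega+F)}\ge\av{F^2}-\sigma^2 .\label{dR}
\end{gather}

If $\eps\le1/6$, the map $b\mapsto\int\sqrt{1-\Omega^2/b^2}\,g(d\Omega)$ is a
contraction of $[0.9,1]$. Let $R_\infty$ be its fixed point. The measures
\[
\mu_\infty^\alpha=\delta_{\alpha+\theta_\infty(\Omega)}(d\theta)\,g(d\Omega),
\qquad\theta_\infty(\Omega)=\arcsin(\Omega/R_\infty),\qquad\alpha\in\bbr,
\]
are stationary, with $Z=R_\infty e^{i\alpha}$.

\begin{definition}
A solution, or its initial datum, \emph{relaxes} if
$\tW_1(\mu_t,\mu_\infty^\alpha)\to0$ for some $\alpha$. A solution of
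\eqref{KM} in $\bbr^N$ \emph{phase-locks} if all differences
$\theta_j(t)-\theta_k(t)$ converge.
\end{definition}

\begin{proposition}[\cite{HLX}; see also {\cite[Section 2.2]{HR}}]\label{Ploj}
A solution of \eqref{KM} in $\bbr^N$ with
$\sup_{t\ge0}\max_{j,k}|\theta_j-\theta_k|<\infty$ phase-locks.
\end{proposition}

\section{Asymptotic phase-locking estimate}

In this section, we show that a density relaxes once $R$ has reached the level
$r$, and that this level has the right order of magnitude.

\subsection{A trapping region}

\begin{lemma}\label{Ltrap}
Suppose that $0<T\le\infty$ and $R_*:=\sup_{[0,T)}R\ge r$. Then there is
$t_1<T$ such that $R\ge\frac45R_*$ on $[t_1,T)$. If $T=\infty$, there is
moreover a characteristic $\psi$ of frequency $0$ such that
$X+iY:=Ze^{-i\psi}$ satisfies
\begin{equation}\label{XY}
X\ge\tfrac45R_*,\qquad|Y|\le\tfrac35R_*,\qquad t\ge t_1 .
\end{equation}
\end{lemma}

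\begin{proof}
By \eqref{eps}, $|\Omega|\le R_*/6$ and $\sigma^2\le R_*^3/144$. Choose $t_0$
with $R(t_0)\ge0.99R_*$. As long as $\av{F^2}>\frac32\sigma^2$, \eqref{dR}
gives $\frac d{dt}R^2\ge\sigma^2/2$. If this lasts on all of $[t_0,T)$, then
$T<\infty$ and we are done. Otherwise there is $t_1\in[t_0,T)$ with
$R(t_1)\ge0.99R_*$ and $\av{F^2}(t_1)\le\frac32\sigma^2$.

Let $\psi(t_1)=\arg Z(t_1)$, and let $u=\Theta-\psi$ modulo $2\pi$, with
$u_1:=u(t_1)\in(-\pi,\pi]$. Then $\av{\sin^2u_1}\le2\sigma^2/R_*^2$,
$X=\av{\cos u}$, and
\begin{equation}\label{du}
\dot u=\Omega-X\sin u-Y(1-\cos u).
\end{equation}
Consider an interval $[t_1,t]$ on which $X\ge\frac45R_*$. There
$|Y|\le\frac35R_*$, since $R\le R_*$. For $0<|u|\le\pi/2$ we have
$1-\cos u\le|\sin u|$, and so
\[
\frac d{dt}|u|\le|\Omega|-\tfrac15R_*|\sin u| .
\]
If $|u_1|\le\pi/2$, it follows that
$|u(t)|\le\max\{|u_1|,\arcsin(5|\Omega|/R_*)\}$. Using $\cos u\ge1-\sin^2u$ on
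$[-\pi/2,\pi/2]$, we get
\[
\cos u(t)\ge\cos u_1-\sin^2u_1-25\,\Omega^2/R_*^2 .
\]
This also holds if $|u_1|>\pi/2$, because then $\cos u_1-\sin^2u_1\le-1$.
Averaging yields
\[
X(t)\ge R(t_1)-\frac{27\sigma^2}{R_*^2}
\ge\Big(0.99-\frac{27}{144}\Big)R_*>\frac45R_* .
\]
By continuity, \eqref{XY} holds on all of $[t_1,T)$.
\end{proof}

\begin{lemma}\label{Lmob}
Suppose that $T=\infty$ in Lemma \ref{Ltrap}. For $|\Omega|\le\eps$, let
$\vartheta(t,\Omega)$ be the characteristic of frequency $\Omega$ with
$\vartheta(t_1,\Omega)=\psi(t_1)$. Then $|\vartheta-\psi|\le\ell:=\arcsin\frac14$
for $t\ge t_1$. Moreover, there is $w_*(\Omega)\in\bbr$ such that, for every
characteristic $\vartheta+v$ of frequency $\Omega$ with $v(t_1)\notin2\pi\bbz$,
\begin{equation}\label{mob}
|v(t)-v(t_1)|<2\pi,\qquad
\dist(v(t),2\pi\bbz)\le\frac{9\,e^{-3R_*(t-t_1)/5}}{|\cot(v(t_1)/2)-w_*|},
\qquad t\ge t_1.
\end{equation}
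\end{lemma}

\begin{proof}
The function $u=\vartheta-\psi$ solves \eqref{du}. At $|u|=\ell$ we have
\[
\frac d{dt}|u|\le
R_*\Big(\frac16-\frac15+\frac35\Big(1-\frac{\sqrt{15}}4\Big)\Big)<0,
\]
which proves the first claim. Write $Ze^{-i\vartheta}=a+ib$. Then
$a=X\cos u+Y\sin u\ge\frac35R_*$ and $|b|\le R_*$. By uniqueness $v$ never meets
$2\pi\bbz$, which gives the first inequality in \eqref{mob}. Since
$\dot v=-a\sin v-b(1-\cos v)$, the function $w=\cot(v/2)$ solves
\[
\dot w=aw+b .
\]
This equation has the solution $\hat w(t)=-\int_t^\infty b(s)e^{-\int_t^sa}ds$,
with $|\hat w|\le2$. Set $w_*=\hat w(t_1)$. Then
$|w-\hat w|(t)\ge e^{3R_*(t-t_1)/5}|w(t_1)-w_*|$. On the other hand,
$\dist(v,2\pi\bbz)|w|\le2$, so $\dist(v,2\pi\bbz)|w-\hat w|\le2+2\pi<9$.
\end{proof}

\subsection{Exponential decay in the Wasserstein distance}

\begin{theorem}\label{T1}
Suppose that $g$ is a density, $f_0\in\Xg$, and
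\[
K\,R(t)^{3/2}\ge6D\quad\text{for some }t\ge0,
\]
for instance for $t=0$. Then $f_0$ relaxes. If in addition $f_0\le M(1+g)$ for
some constant $M$, there are $\alpha$ and $C$ such that
\begin{equation}\label{rate}
\tW_p(\mu_t,\mu_\infty^\alpha)\le Ce^{-Kt/(2p)},\qquad t\ge0,\quad1\le p<\infty .
\end{equation}
In particular, any two such solutions satisfy
$\tW_p(\mu_t,\nu_t)\le Ce^{-Kt/(2p)}$ after a fixed rotation of one of them.
\end{theorem}

\begin{proof}
Both lemmas apply with $T=\infty$. By \eqref{mob}, $\Theta-\vartheta$ is bounded
and converges $\mu_0$-a.e.\ to an element of $2\pi\bbz$. Hence
\[
E(t):=\av{\dist(\Theta-\vartheta,2\pi\bbz)}\to0 .
\]
It follows that $R_*\ge\liminf X\ge\cos\ell$, so $\frac35R_*>0.58$. If
$f_0\le M(1+g)$, then $f(t_1)\le e^{t_1}M(1+g)$. We integrate \eqref{mob} in the
variable $w=\cot(v(t_1)/2)$, and then over the compact set $\spt g$, to find
\begin{equation}\label{Edec}
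E(t)\le C\sup_{w_*}\int_\bbr
\min\Big\{1,\frac{e^{-0.58t}}{|w-w_*|}\Big\}\frac{dw}{1+w^2}\le Ce^{-t/2}.
\end{equation}

Next, let $y=\vartheta-\theta_\infty$ on $\spt g$, and $\bar y=\int yg\,d\Omega$.
Both $\vartheta(t,\cdot)$ and $\theta_\infty$ have oscillation at most $2\ell$,
and $|Z-\int e^{i\vartheta}g\,d\Omega|\le E$. We subtract their equations and use
the mean value theorem:
\[
\partial_ty(\Omega)=\int c(t,\Omega,\Omega_*)\big(y(\Omega_*)-y(\Omega)\big)
g(\Omega_*)\,d\Omega_*+\eta,\qquad|\eta|\le E,
\]
where $c$ is symmetric and $c\ge\cos2\ell=\frac78$. Evaluating at the extrema of
$y$, and then averaging, we get for a.e.\ $t\ge t_1$
\begin{equation}\label{osc}
\frac d{dt}\osc y\le-\frac78\osc y+2E,\qquad
\Big|\frac{d\bar y}{dt}\Big|\le E .
\end{equation}
Thus $\osc y\to0$. Also $\bar y$ has a limit $\alpha$, because $\av\Theta$ is
constant and $\av{\Theta-\vartheta}$ converges. Since
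\[
\tW_p(\mu_t,\mu_\infty^\alpha)\le(\pi^{p-1}E)^{1/p}+\sup|y-\alpha|,
\]
the solution relaxes. Under \eqref{Edec}, the inequalities \eqref{osc} give
$\sup|y-\alpha|\le Ce^{-t/2}$, and \eqref{rate} follows.
\end{proof}

\begin{remark}\label{Rp}
If $f_0\ge cg$ with $c>0$, then $f(t)\ge ce^{-Kt}g$. Hence
$\tW_p(\mu_t,\mu_\infty^\alpha)\ge c'e^{-Kt/p}$ and
$\tW_\infty(\mu_t,\mu_\infty^\alpha)=\pi$. The rate in \eqref{rate} is therefore
optimal up to a factor $2$.
\end{remark}

\subsection{Optimality of the exponent}

\begin{proposition}\label{Popt}
Suppose that $g$ is an even density. Then there is $c>0$ such that, for every
sufficiently large $K$, some $f_0\in\Xg$ with $f_0/g$ bounded and
$R_0\ge c(D/K)^{2/3}$ does not relax.
\end{proposition}

\begin{proof}
Put $\tau=\eps^{-2/3}$. Let $\Omega$ have law $g$, and let $\xi$ be independent
of $\Omega$ and uniform on $[-\eps,\eps]$. For $\lambda\in[0,1]$, consider the
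datum
\[
\lambda\,\mathrm{Law}(\xi-\tau\Omega,\Omega)
+(1-\lambda)\,\mathrm{Law}(\pi+\xi,\Omega).
\]
It is invariant under $(\theta,\Omega)\mapsto(-\theta,-\Omega)$, so $Z(t)$ is
real. The sets $G_\pm=\{\lambda:\pm Z(t)>r\text{ for some }t\}$ are relatively
open, and $1\in G_+$, $0\in G_-$ for small $\eps$. They are disjoint, because
Lemma \ref{Ltrap} with finite $T$ shows that $Z$ cannot vanish after $R$ has
exceeded $r$. Hence some $\lambda$ lies in neither. Its solution has
$R\le r<R_\infty$ for all time and does not relax.

Suppose that this solution has $R\le c\eps^{2/3}=c/\tau$ on $[0,\tau]$, with
$c\le1$. Let $x$ be the displacement of a characteristic from $0$ in the first
population, or from $\pi$ in the second. Then $|\dot x-\Omega|\le c|x|/\tau$, so
$x=O(\eps^{1/3})$ on $[0,\tau]$ and $x(\tau)=x(0)+\tau\Omega+O(c\eps^{1/3})$. In
both populations this gives
\[
\cos\Theta(\tau)-\cos\Theta(0)=\tfrac12\tau^2\Omega^2+O(c\eps^{2/3}+\eps^{4/3}),
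\]
with absolute constants. Averaging and dividing by $\eps^{2/3}$, we find
$\frac12(\sigma/\eps)^2\le C(c+\eps^{2/3})$. Since $\sigma/\eps$ does not depend
on $K$, this is false for small $c$ and $\eps$. Thus $R(t)>c\eps^{2/3}$ at some
time $t$, and we take $f(t)$ as the new datum.
\end{proof}

\section{A coupling threshold independent of the initial data}

In this section, $g$ is a density. A solution which does not relax has $R\le r$
for all time. By \eqref{ric}, small values of $Z$ are strongly unstable unless
$|Z_2|$ is close to $1$, that is, unless the phases form two antipodal clusters.
We first use analyticity in $\Omega$ to exclude such configurations at large
times.

\subsection{Exclusion of antipodal clusters}
Fix $f_0\in\Xg$, and with it $Z(t)$. For $\im\omega\ge0$, let $\zeta(t,\omega)$
solve
\[
\dot\zeta=i\omega\zeta+\tfrac12(Z-\bar Z\zeta^2),\qquad\zeta(0)=0 .
\]
The identity
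\begin{equation}\label{logz}
\frac d{dt}\log\frac1{1-|\zeta|^2}
=\re(\bar Z\zeta)-\frac{2|\zeta|^2\im\omega}{1-|\zeta|^2}
\end{equation}
shows that $\zeta$ exists for all time and $|\zeta|<1$. It is holomorphic in
$\omega$ and continuous up to the real axis.

\begin{lemma}\label{Lforget}
Let $k\ge1$, and let $\varphi(\Omega)$ be measurable and bounded on $\spt g$.
Then $\av{\varphi z^k}-\int\varphi\zeta^kg\,d\Omega$ tends to $0$ as
$t\to\infty$. If $f_0\in L^2$, this difference belongs to $L^2(0,\infty)$.
\end{lemma}

\begin{proof}
Regard \eqref{KKE} as a linear equation with $Z(t)$ given, and let $\tilde f$ be
its solution with datum $g/2\pi$. For real $\Omega$, the flow of the first
equation in \eqref{ric} consists of M\"obius automorphisms of the disc. The mean
value property therefore gives $\int e^{ik\theta}\tilde f\,d\theta=g\zeta^k$. The
function $h=\varphi(f-\tilde f)$ solves the same linear equation and has zero
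$\theta$-averages. The difference in the statement is $u_k(t,0)$, where
\[
u_k(t,\xi)=\int e^{ik\theta+i\xi\Omega}h\,d\theta d\Omega,\qquad
\partial_tu_k=k\partial_\xi u_k+\frac k2(Zu_{k-1}-\bar Zu_{k+1}),\qquad u_0=0 .
\]
First let $h(0)$ be any smooth compactly supported function with zero
$\theta$-averages. The terms containing $Z$ telescope, and
\[
\frac d{dt}\sum_{k\ge1}\frac1k\int_0^\infty|u_k|^2d\xi
=-\sum_{k\ge1}|u_k(t,0)|^2 .
\]
By Plancherel's theorem, $\int_0^\infty|u_k(t,0)|^2dt\le4\pi^2\|h(0)\|_{L^2}^2$.
As $u_k(\cdot,0)$ is Lipschitz, it tends to $0$. Both claims now follow by
mollifying $h(0)$, since every solution of the linear equation satisfies
$\sup_t|u_k(t,0)|\le\|h(0)\|_{L^1}$.
\end{proof}

Let $P_\omega(\Omega)=\pi^{-1}\im\omega/|\Omega-\omega|^2$ be the Poisson kernel.

\begin{definition}
A number $A\ge1$ is \emph{admissible} for $g$ if
$\int(g-AP_{\omega_0})_+\,d\Omega\le\frac18$ for some $\omega_0$ with
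$\im\omega_0>0$.
\end{definition}

\begin{remark}
Admissibility is invariant under rescaling of $g$. By dominated convergence,
every density has an admissible $A$. For bounded $g$, Chebyshev's inequality
with $\omega_0=3i\sigma$ shows that $A=6\pi\sigma\|g\|_\infty$ is admissible.
Log-concave densities satisfy $\sigma\|g\|_\infty\le1$ \cite[Lemma 5.5]{LV}, so
$A=6\pi$ serves for all of them.
\end{remark}

\begin{lemma}\label{Lrod}
Suppose that $A$ is admissible and $R\le\frac15$ for all time. Then
\[
\limsup_{t\to\infty}|Z_2(t)|\le1-\frac1{64A^2}.
\]
\end{lemma}

\begin{proof}
Put $\tilde Z_k=\int\zeta^kg\,d\Omega$. By Lemma \ref{Lforget}, it suffices to
bound $|\tilde Z_2|$ at a time when $|\tilde Z_1|\le\frac14$. After multiplying
$\zeta$ by a unimodular constant, we may assume that $\tilde Z_2\ge0$ and
$\re\zeta(\omega_0)\le0$. Let $s=1/(8A)$ and
\[
\Phi(\zeta)=\re\frac{sM}{1+sM},\qquad M=\frac{1+\zeta}{1-\zeta}.
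\]
This function is harmonic on a neighborhood of the closed disc. On the circle,
with $\kappa=\cos^2(\theta/2)$,
\[
\Phi(e^{i\theta})=\frac{s^2\kappa}{1-\kappa+s^2\kappa},\qquad
\kappa-\Phi(e^{i\theta})\le\frac{\kappa(1-\kappa)}{s^2}=8A^2(1-\cos2\theta).
\]
By the maximum principle, we have in the whole disc $0\le\Phi\le1$ and
\begin{equation}\label{harm}
\tfrac12(1+\re\zeta)\le\Phi(\zeta)+8A^2(1-\re\zeta^2).
\end{equation}
At $\zeta(\omega_0)$ we have $|M|\le1$ and $\re M\ge0$, so
$\Phi(\zeta(\omega_0))\le s$. Poisson's formula gives
\[
\int\Phi(\zeta)g\,d\Omega\le A\,\Phi(\zeta(\omega_0))+\tfrac18\le\tfrac14 .
\]
Integrating \eqref{harm} against $g$, we obtain
$\frac38\le\frac14+8A^2(1-\tilde Z_2)$.
\end{proof}

\subsection{An invariant cone}
The next lemma does not require $g$ to be a density. Let $\Theta,\Theta'$ solve
\eqref{char} on the same probability space, with the same frequencies, and put
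$d=z'-z$. By \eqref{ric},
\begin{equation}\label{dd}
\dot d=i\Omega d+\tfrac12\big(\av d-\overline{\av d}\,z^2\big)
-\tfrac12\overline{Z'}(z+z')d .
\end{equation}
The linearization of \eqref{char} along $\Theta$ is
\begin{equation}\label{lin}
\dot v=\re(\av{vz}\bar z)-\re(Z\bar z)\,v,
\end{equation}
which is a bounded linear ODE in $L^1(\mu_0)$. If $v$ solves \eqref{lin}, then
$d=izv$ solves \eqref{dd} with $z'=z$ and $Z'=Z$.

\begin{lemma}\label{Lcone}
Suppose that $d$ solves \eqref{dd} on $[t_0,T)$, and that there
\[
|Z_2|\le1-\delta,\qquad|Z'|\le r,\qquad\eps+r\le\delta^2/32,\qquad0<\delta\le1 .
\]
Let $\mathcal C=\{d:|\av d|>\frac\delta4\av{|d|}\}$. If $d(t_0)\in\mathcal C$,
then $|\av{d(t)}|\ge e^{3\delta(t-t_0)/8}|\av{d(t_0)}|$. If $d$ never enters
$\mathcal C$, then $\av{|d(t)|}\le e^{9\delta(t-t_0)/32}\av{|d(t_0)|}$.
\end{lemma}

\begin{proof}
From \eqref{dd} we have, for a.e.\ $t$,
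\[
\frac d{dt}\av{|d|}\le|\av d|+r\av{|d|},\qquad
\frac d{dt}|\av d|\ge\frac\delta2|\av d|-(\eps+r)\av{|d|}.
\]
The first inequality and $r\le\delta/32$ give the second claim. In $\mathcal C$,
the second inequality gives $\frac d{dt}\log|\av d|\ge3\delta/8$. There the ratio
$q=|\av d|/\av{|d|}$ satisfies $\frac d{dt}\log q\ge11\delta/32-q$. Hence $q$
cannot decrease to $\delta/4$, and $\mathcal C$ is forward invariant.
\end{proof}

\subsection{Relaxation from generic data}
Let $\eta_1,\eta_2,\dots$ enumerate the functions $\Omega^l\cos k\theta$ and
$\Omega^l\sin k\theta$, $k,l\ge0$. Choose $a_j>0$ such that
\begin{equation}\label{aj}
\sum_ja_j\sup_{\bbt\times\spt g}\big(|\eta_j|+|\partial_\theta\eta_j|\big)<1 .
\end{equation}
For $s\in\mathcal S:=\prod_j[-a_j,a_j]$ and $f_0\in\Xg$, let $f_0^s$ be the image
of $f_0$ under $(\theta,\Omega)\mapsto(\theta+\sum_js_j\eta_j,\Omega)$. This map
is a diffeomorphism of each circle, so $f_0^s\in\Xg$. We equip $\mathcal S$ with
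the product of the uniform laws.

\begin{theorem}\label{T2}
Suppose that $g$ is a compactly supported density, $A$ is admissible for $g$, and
\[
K\ge K_0(g):=10^9A^6D .
\]
Then the following assertions hold.
\begin{enumerate}
\item[(i)] The data which relax form an open dense subset of $\Xg$.
\item[(ii)] For every $f_0\in\Xg$, the datum $f_0^s$ relaxes for almost every
$s\in\mathcal S$.
\item[(iii)] Every datum $f_0\le M(1+g)$ which relaxes satisfies \eqref{rate}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=1/(65A^2)$. Since $6\cdot512\cdot65^3<10^9$, we have
$\eps\le r\le\delta^2/64$. As $r<R_\infty$, Theorem \ref{T1} shows that a datum
relaxes if and only if $R(t)>r$ for some $t$. This gives (iii) and the openness
in (i). Density follows from (ii), because $f_0^s\to f_0$ in $L^1$ as the sum in
\eqref{aj} tends to $0$.

To prove (ii), we realize all the solutions on the probability space of $f_0$,
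by solving \eqref{char} with $\Theta(0)=\theta+\sum s_j\eta_j$. Let
$\mathcal N\subset\mathcal S$ be the closed set of those $s$ for which $R\le r$
for all time, and fix $s\in\mathcal N$. By Lemma \ref{Lrod}, $|Z_2|\le1-\delta$
on some interval $[t_0,\infty)$.

Let $V$ be the set of $v(0)\in L^1(\mu_0)$ for which the solution of \eqref{lin}
satisfies $izv\notin\mathcal C$ for all $t\ge t_0$. It is closed. By Lemma
\ref{Lcone}, it consists exactly of the data with
$\av{|v(t)|}=O(e^{9\delta t/32})$, so it is a linear subspace. It is a proper
subspace. Indeed, \eqref{lin} can be solved backwards from
$v(t_0)=\sin\Theta(t_0)$, and for this choice
\[
|\av{izv}|\ge\av{\sin^2\Theta}\ge\delta/2,\qquad\av{|v|}\le1
\qquad\text{at }t=t_0 .
\]
The $\eta_j$ span a dense subspace of $L^1(\mu_0)$, so $\eta_j\notin V$ for some
$j$. The corresponding $izv$ lies in the open cone $\mathcal C$ at some time
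$t_1\ge t_0$.

Let $\Theta'$ be the solution obtained by replacing $s_j$ with $s_j+h$. The flow
of \eqref{char} is differentiable, so $z'-z=h\,izv+o(h)$ at time $t_1$. This
belongs to $\mathcal C$ for all small $h\ne0$. If $|Z'|\le r$ for all time, Lemma
\ref{Lcone} would make $Z'-Z$ unbounded, which is impossible. Hence $s$ is an
isolated point of $\mathcal N$ on the $j$th coordinate line through $s$.

Let $\mathcal N_j$ be the set of points of $\mathcal N$ with this property. It is
a Borel set, since $\mathcal N$ is compact. It meets each line in the $j$th
direction in a countable set, so it is null by Fubini's theorem. Therefore
$\mathcal N=\bigcup_j\mathcal N_j$ is null.
\end{proof}

\subsection{Unimodal densities}
By Proposition \ref{Popt}, the exceptional set in Theorem \ref{T2} can contain
data with $R_0>0$. For unimodal $g$ we can identify the limit of the exceptional
solutions.

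\begin{theorem}\label{T3}
Suppose that $g$ is even and nonincreasing on $[0,\infty)$, that $K\ge K_0(g)$,
and that $f_0\in\Xg\cap L^2$. Then either $f_0$ relaxes, or
\[
\int_0^\infty R^2\,dt<\infty\qquad\text{and}\qquad
f(t)\rightharpoonup\frac{g}{2\pi}\quad\text{weakly as measures.}
\]
\end{theorem}

\begin{proof}
Assume that $f_0$ does not relax. As above, $|Z_2|\le1-\delta$ for large $t$. Fix
$t$ and set $\Gamma(\omega)=\int_0^t\bar Z\zeta\,ds$. This function is bounded and
holomorphic in the upper half-plane, and $\re\Gamma\ge0$ by \eqref{logz}. For
$w>0$, let
\[
Q(\omega)=\frac\omega{2w}\log\frac{\omega+w}{\omega-w}-1 .
\]
It is holomorphic in the upper half-plane, is $O(|\omega|^{-2})$ at infinity, and
has only logarithmic singularities at $\pm w$. Hence
$\int_\bbr\Gamma Q\,d\Omega=0$. On the real axis,
\[
\im Q=-\frac{\pi\Omega}{2w}\mathbf 1_{(-w,w)},\qquad
\re Q\ge-\mathbf 1_{(-w,w)} .
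\]
Taking real parts, we find
$\int_{-w}^w\Omega\im\Gamma\,d\Omega\le\frac{2w}\pi\int_{-w}^w\re\Gamma\,d\Omega$.
Now $g$ is a positive mixture of the functions $\mathbf 1_{(-w,w)}$ with
$2w\le\eps$, so
\[
\re\int i\Omega\,\Gamma g\,d\Omega\ge-\frac\eps\pi\re\int\Gamma g\,d\Omega .
\]
Let $I(t)=\int_0^tR^2ds$. By the $L^2$ statement of Lemma \ref{Lforget}, with
$\varphi=i\Omega$ and $\varphi=1$, the last inequality implies
\[
\int_0^t\re(\bar ZJ)\,ds\ge-\frac\eps\pi I-C\sqrt I,
\]
with $C$ independent of $t$. On the other hand, \eqref{ric} gives
$\frac12\frac d{dt}R^2\ge\re(\bar ZJ)+\frac12(1-|Z_2|)R^2$. Therefore
\[
\Big(\frac\delta2-\frac\eps\pi\Big)I\le C+C\sqrt I ,
\]
and $I$ is bounded. As $R$ is Lipschitz, $R\to0$.

For $\im\omega>0$ we have $\frac d{dt}|\zeta|\le-|\zeta|\im\omega+R/2$, so
$\int\zeta^kP_\omega\,d\Omega=\zeta(t,\omega)^k\to0$ for $k\ge1$. The Poisson
kernels span a dense subspace of $L^1(\bbr)$, so $\zeta^k\to0$ weak-$*$ in
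$L^\infty(\bbr)$. By Lemma \ref{Lforget}, $\av{\varphi z^k}\to0$ for all $k\ge1$
and all bounded $\varphi$. This is the asserted weak convergence.
\end{proof}

\section{Phase-locking estimate for the particle model}

In this section, we apply the same lemmas to \eqref{KM}. We write $|\cdot|$ for
the normalized Lebesgue measure on $\bbt^N$.

\begin{theorem}\label{T4}
There are absolute constants $C,c>0$ such that, for all $N$ and all frequencies
of diameter $D>0$, the following assertions hold.
\begin{enumerate}
\item[(i)] If $KR_0^{3/2}\ge6D$, the solution phase-locks.
\item[(ii)] If $K>6N^{3/4}D$, almost every solution phase-locks.
\item[(iii)] If $K\ge CD$, the initial data which do not phase-lock have measure
at most $C\big(N^{-cK/D}+e^{-c\sqrt N}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sup R\ge r$, all the $\theta_j-\psi$ are bounded by Lemma \ref{Lmob}, and
Proposition \ref{Ploj} applies. This proves (i). It remains to estimate the
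compact, forward invariant set $B$ of data with $R\le r$ for all time.

(ii) The vector field in \eqref{KM} has divergence $1-NR^2$, and $Nr^2<1$. The
image of $B$ at time $t$ thus has measure at least $e^{(1-Nr^2)t}|B|$, which
forces $|B|=0$.

(iii) By enlarging $C$, we may assume that $N$ and $1/\eps$ exceed any given
absolute constant. Put $\eta=N^{-1/4}$ and $T=(\log N)/(64\eps)$. The sums
\[
\frac1N\sum_j\frac{\Omega_j}\eps e^{i(\theta_j(0)+\Omega_jt)},\qquad
\frac1N\sum_je^{2i(\theta_j(0)+\Omega_jt)}
\]
are averages of independent centered variables of modulus at most $1$, and they
are $2\eps$-Lipschitz in $t$. We apply Hoeffding's inequality on a grid of mesh
$\eta/(4\eps)$. Outside a set of measure $Ce^{-c\sqrt N}$, both sums then have
modulus at most $\eta$ on $[0,T]$. Let $B'$ be the part of $B$ where this holds.

For a datum in $B'$, put $U=\eta+\int_0^tR\,ds$. Since
$|\dot\theta_j-\Omega_j|\le R$, we have $|J|\le\eps U$ and $|Z_2|\le2U$ on
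$[0,T]$. As long as $U\le\frac14$, \eqref{ric} gives $\dot R\ge R/4-\eps U$ a.e.
If $R>8\eps U$, then $\dot R\ge R/8\ge8\eps\dot U$, so the inequality $R>8\eps U$
persists once it holds. Before that moment $\dot U\le8\eps U$, and afterwards
$\dot U\le8\dot R$. Hence
\[
U\le\eta e^{8\eps T}+8r=N^{-1/8}+8r<\tfrac14 .
\]
By continuity this bound holds on $[0,T]$, and $|Z_2|\le\frac12$ there.

Let $\Phi_h$ be the flow of the vector field $(\sin\theta_j)_j$ on $\bbt^N$.
Suppose that $\Theta$ and $\Theta'=\Phi_h\Theta$ both lie in $B'$, with
$0<h\le1/N$. At time $0$,
\[
\av{|d|}\le h,\qquad|\av d|\ge h\av{\sin^2\Theta}-O(h^2)\ge h/5 .
\]
Lemma \ref{Lcone} with $\delta=\frac12$ gives $\frac h5e^{3T/16}\le2r\le1$. Thus,
for every $\Theta\in\bbt^N$, the set $\{h\in[0,1/N]:\Phi_h\Theta\in B'\}$ has
diameter at most $5e^{-3T/16}$. For these $h$ the Jacobian of $\Phi_h$ lies in
$[1/e,e]$. By Fubini's theorem,
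\[
\frac{|B'|}{eN}\le\int_0^{1/N}|\Phi_h^{-1}B'|\,dh\le5e^{-3T/16}
=5N^{-3/(1024\eps)} .
\]
For small $\eps$ this gives $|B'|\le CN^{-c/\eps}$.
\end{proof}

\section{Persistent oscillations for $K>D$}

In this section, we construct a stable periodic orbit at $K=D=1$ and then
increase $K$.

\subsection{A planar system}
Place masses $(1-m)/2$ at the phases $\pm x$, with frequencies $\pm\frac12$, and
masses $m/2$ at $\pm y$, with frequencies $\pm\beta$, where $0\le\beta\le\frac14$.
For $K=1$, equation \eqref{char} becomes
\begin{equation}\label{plane}
\dot x=\tfrac12-h\sin x,\qquad\dot y=\beta-h\sin y,\qquad
h=Z=(1-m)\cos x+m\cos y .
\end{equation}
This system is invariant under the lattice $\Lambda$ generated by
$\be=(\pi,\pi)$ and $(2\pi,0)$. Its divergence is
$\chi=(1-m)\sin^2x+m\sin^2y-h(\cos x+\cos y)$.

\begin{lemma}\label{Lorbit}
For every sufficiently small $m>0$, there are $\beta\in(0,\frac14)$, $L>0$ and a
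solution of \eqref{plane} with $(x,y)(t+L)=(x,y)(t)+\be$, along which each of
\begin{equation}\label{four}
h\cos x,\qquad h\cos y,\qquad\cos x\cos y,\qquad-\chi
\end{equation}
has a positive integral over $[0,L]$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Equilibria). Modulo $\Lambda$, an equilibrium has
$h=b\ge\frac12$, $\sin x=1/(2b)$, $\sin y=\beta/b$, and
\[
b=\pm(1-m)\sqrt{1-1/(4b^2)}\pm m\sqrt{1-\beta^2/b^2}.
\]
Since $m<\frac12$ and $\sqrt{1-1/(4b^2)}\le b$, both signs are $+$. Call the
right-hand side $\Psi(b)$. The function $\Psi(b)-b$ is strictly concave, negative
at $\frac12$ and at $1$, and positive at $1/\sqrt2$. It therefore has exactly two
zeros $b_-<1/\sqrt2<b_+$, both simple. They tend to $1/\sqrt2$ as $m\to0$,
uniformly in $\beta$.

Let $p=(x_p,y_p)$ and $q=(x_q,y_q)$ be the equilibria in $[0,\pi/2)^2$ given by
$b_-$ and $b_+$, so that $x_q<\pi/4<x_p$. At both points the Jacobian has
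determinant $b^2\cos x\cos y\,(1-\Psi'(b))$ and trace
$\chi=-\cos y/\sqrt2+o(1)<0$. Hence $p$ is a hyperbolic saddle, $q$ is a
hyperbolic sink, and the four functions \eqref{four} are positive at $p$.

\textbf{Step 2} (Invariant regions). The function $(1-m)x/2+m\beta y+h^2/2$
increases strictly along nonconstant orbits. Thus bounded forward orbits in
$\bbr^2$ converge to equilibria, and $\bbr^2$ contains no homoclinic orbit. On the
lines $x\in\pi/2+\pi\bbz$ we have $\dot x\ge\frac12-m>0$. The wedge
$\{0\le y\le x\}$ is forward invariant. So are
\[
\mathcal T=\{0\le y\le x\le\pi/4\}\qquad\text{and}\qquad
\mathcal R=[0,x_p]\times[0,y_p],
\]
because $h\ge1/\sqrt2$ on $\mathcal T$ and $h\ge b_-$ on $\mathcal R$.

For $\beta>0$ the off-diagonal entries of the Jacobian at $p$ are positive, so
the unstable eigenvector has positive components. For $\beta=0$ it is $(1,0)$.
Let $\gamma_\beta$ be the unstable branch which leaves $p$ to the right. Its
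compact initial arcs depend continuously on $\beta$. For $\beta>0$ the other
branch enters the interior of $\mathcal R$. In
$\{x_p\le x\le\pi/2,\ y_p\le y\le x\}$ we have $h\le b_-$, so orbits can leave
this set only through $x=\pi/2$. Its only equilibrium is $p$. Hence
$\gamma_\beta$ crosses the segment $\Sigma=\{\pi/2\}\times[0,\pi/2]$.

\textbf{Step 3} (A saddle connection). Let $G$ be the relatively open set of
$\beta\in[0,\frac14]$ for which $\gamma_\beta$ crosses $x=3\pi/2$. Then $0\in G$,
since $\gamma_0$ runs along $y=0$, where there is no equilibrium with
$x_p<x\le3\pi/2$.

We claim that $\frac14\notin G$ for small $m$. Take first $m=0$, $\beta=\frac14$,
and an orbit starting on $\Sigma$. Then $\dot x=\frac12(1-\sin2x)$, so $x$
increases to $5\pi/4$, while $0\le y\le5\pi/4$. The limiting equation for $y$ is
$\dot y=\frac14+\sin y/\sqrt2$. On $[0,5\pi/4]$ its right-hand side changes sign
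only at $\pi+\arcsin(\sqrt2/4)$, from positive to negative, so $y$ converges to
this point. The orbit therefore enters the interior of $\mathcal T+\be$. Since
$\Sigma$ is compact, all orbits from $\Sigma$ still do so for small $m>0$. This
proves the claim.

Fix such an $m$, and let $\beta_*=\min([0,\frac14]\setminus G)>0$. The branch
$\gamma_{\beta_*}$ eventually stays in $\{\pi/2<x<3\pi/2,\ 0\le y\le x\}$, so it
converges to $p+\be$ or $q+\be$. Convergence to the sink would persist for
$\beta$ slightly below $\beta_*$, contradicting $\beta\in G$. Thus
$\gamma_{\beta_*}$ joins $p$ to $p+\be$. It is a homoclinic loop on the cylinder
$\bbr^2/\bbz\be$.

\textbf{Step 4} (The periodic orbit). Let $\beta<\beta_*$ be close to $\beta_*$.
Then $\gamma_\beta$ passes near $p+\be$ and later crosses $x=3\pi/2$. It can
neither converge to $p+\be$ nor enter $\mathcal R+\be$, so it leaves along
$\gamma_\beta+\be$.

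On the cylinder, take a short transversal to the incoming part of the loop, near
$p$. Give it a coordinate $s$ which vanishes on the local stable manifold and is
positive on the side from which orbits leave along $\gamma_\beta$. The return map
$\Pi_\beta$ is defined on an interval $(0,s_0]$. We have just seen that
$\Pi_\beta(0+)>0$, and $\Pi_\beta(0+)\to0$ as $\beta\uparrow\beta_*$. By
Liouville's formula, $\Pi_\beta'$ is a bounded positive multiple of
$\exp\int\chi\,dt$. The returning orbits spend a bounded time outside a fixed
small neighborhood of $p$, and the time spent inside tends to infinity as
$s\to0$, uniformly in $\beta$. Since $\chi(p)<0$, we get $0<\Pi_\beta'\le\frac12$
if $s_0$ is small. Hence $\Pi_\beta$ has a fixed point in $(0,2\Pi_\beta(0+)]$.
As $\beta\uparrow\beta_*$, the time that this periodic orbit spends near $p$
tends to infinity, so the four integrals become positive.
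\end{proof}

\subsection{Stability of the periodic orbit}
Fix $m<\frac1{16}$ and an orbit as in Lemma \ref{Lorbit}. Divide a probability
space into four sets of masses $\frac{1-m}2,\frac{1-m}2,\frac m2,\frac m2$. On
these sets, let $\Omega^*$ take the values $\frac12,-\frac12,\beta,-\beta$, and
let $\Theta^*(t)$ take the values $x,-x,y,-y$.

\begin{lemma}\label{Lrob}
There is $\eta>0$, independent of the probability space, with the following
property. Suppose that $\|\Theta(0)-\Theta^*(0)\|_\infty\le\eta$ and
\[
\big\|\dot\Theta-\Omega^*-\im(\av{e^{i\Theta}}e^{-i\Theta})\big\|_\infty\le\eta,
\qquad t\ge0 .
\]
Then $\liminf_{t\to\infty}|\av{e^{i\Theta}}|\le\frac14$ and
$\limsup_{t\to\infty}|\av{e^{i\Theta}}|\ge\frac34$.
\end{lemma}

\begin{proof}
Along $\Theta^*$, equation \eqref{lin} is $L$-periodic, and $L^\infty$ splits into
three invariant subspaces.
\begin{itemize}
\item On functions with zero mean on each of the four sets, the equation is
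$\dot v=-(h\cos x)v$ or $\dot v=-(h\cos y)v$, according to the set.
\item On step functions with values $(a,-a,b,-b)$, it is the linearization of
\eqref{plane}. The multipliers are $1$, with solution $\dot\Theta^*$, and
$\exp\int_0^L\chi\,dt$.
\item On step functions with values $(a,a,b,b)$, the constants are solutions, and
$\frac d{dt}(a-b)=-\cos x\cos y\,(a-b)$.
\end{itemize}
By Lemma \ref{Lorbit}, the linearized flow thus contracts exponentially modulo
the span of $1$ and $\dot\Theta^*$. This span is the tangent plane of the
invariant surface $\mathcal M=\{\Theta^*(t)+\alpha:t,\alpha\in\bbr\}$.

Choose $T\ge L$ for which the contraction factor is at most $\frac14$ at every
point of $\mathcal M$, and let $\rho_n$ be the $L^\infty$ distance from
$\Theta(nT)$ to $\mathcal M$. Taylor's formula and Gronwall's lemma give
\[
\rho_{n+1}\le\tfrac14\rho_n+C\rho_n^2+C\eta,
\]
where $C$ depends only on the planar orbit. For small $\eta$ we get
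$\rho_n\le2C\eta$ for all $n$, where we take $C\ge1$. Hence, on each interval
$[nT,(n+1)T]$, $\Theta$ is within $O(\eta)$ of a solution lying in $\mathcal M$.
Along such a solution $h$ changes sign in every period, and
$|h|\ge1-2m>\frac78$ when $x\in\pi\bbz$.
\end{proof}

\begin{theorem}\label{T5}
The condition $K>D$ does not imply generic synchronization.
\begin{enumerate}
\item[(i)] For every sufficiently large even $N$, there is a nonempty open set of
initial phases, frequencies and couplings with $K>D$ for which \eqref{KM} does
not phase-lock. In particular, the strong form of \cite[Conjecture 2.1]{HR} is
false.
\item[(ii)] There are an even density $g\in C_c^\infty(\bbr)$, a coupling $K>D$
and a nonempty open subset of $\Xg$ on which $R(t)$ has no limit.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $m=2/N$, so that the four sets contain $N/2-1$, $N/2-1$, $1$ and $1$
oscillators. Lemma \ref{Lrob} applies whenever the initial phases, the
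frequencies and $K$ are within $\eta/2$ of $\Theta^*(0)$, $\Omega^*$ and $1$. Then
$R(t)$ has no limit, which excludes phase-locking. Since $\Omega^*$ has diameter
$1$, the condition $K>D$ defines a nonempty open part of this neighborhood.

(ii) Let $\kappa\ll\min\{\eta,\beta\}$. Convolve the law of
$(\Theta^*(0),\Omega^*)$ with an even mollifier supported in $[-\kappa,\kappa]^2$.
The result $f_*$ is carried by four disjoint boxes. Its marginal $g$ is smooth and
even, and $D\le1+2\kappa<K:=1+3\kappa$. Every $f_0\in\Xg$ close enough to $f_*$
can be written as $(1-\kappa)f'+\kappa f''$, where $f',f''$ are probability
densities and $f'$ gives each box the same mass as $f_*$. On the probability space
of $f'$, the characteristics satisfy the hypotheses of Lemma \ref{Lrob} with
errors $O(\kappa)$, and their order parameter differs from $R$ by at most
$2\kappa$. Hence $R(t)$ has no limit.
\end{proof}

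\end{document}
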